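\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\newcommand{\pf}[1][]{\noindent\textbf{Proof#1.} }
\newcommand{\fine}{\hfill$\Box$\par\medskip}

\begin{document}

\title{K\"ahler--Einstein manifolds and the maximum of the first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

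\begin{abstract}
\noindent Let $X$ be a Fano manifold with a K\"ahler--Einstein metric.
We prove that the bound $\la_1\le 2$ holds for all K\"ahler metrics in
$2\pi c_1(X)$ if and only if $X$ has a Hermitian symmetric factor. In
particular the bound fails on every irreducible flag manifold that is
not symmetric. This settles a question of Biliotti and Ghigi. We also
determine the metrics that attain the bound.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold. For a K\"ahler form $\om$ let $\la_1(\om)$
be the first positive eigenvalue of the Laplacian on functions, and set
\begin{equation}
  I(X)=\sup\{\la_1(\om):\ \om \text{ K\"ahler},\ [\om]=2\pi c_1(X)\}.
\end{equation}
This number is finite by the work of Bourguignon, Li and Yau
\cite{BLY}. If $X$ carries a K\"ahler--Einstein form $\om_0$, always
normalised by $\Ric(\om_0)=\om_0$, then $\la_1(\om_0)\ge2$, with
equality exactly when $\dim\Aut(X)>0$. In that case $I(X)=2$ means that
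$\om_0$ maximises $\la_1$ in its class.

The equality $I(X)=2$ was proved for $\PP^1$ by Hersch \cite{Hersch},
for $\PP^n$ in \cite{BLY}, and for Grassmannians by Arezzo, Ghigi and
Loi \cite{AGL}. Biliotti and Ghigi obtained it for the irreducible
compact Hermitian symmetric spaces of classical type \cite{BG1}, and
later for all Hermitian symmetric spaces of compact type \cite{BG2}. In
the introduction of \cite{BG2} they asked whether it holds for every
flag manifold, that is for every rational homogeneous space. There is
no obstruction at first order: Apostolov, Jakobson and Kokarev
\cite{AJK} showed that homogeneous K\"ahler--Einstein metrics are
critical for $\la_1$ in their class. (Variations through invariant
metrics, which change the class, are studied in \cite{PP}. For higher
eigenvalues and for the dependence on the class see
\cite{Kokarev,Medvedev,Yuan}.)

We find all the K\"ahler--Einstein manifolds, homogeneous or not, on
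which the bound holds. Say that $X$ \emph{has a symmetric factor} if it
is biholomorphic to $Y\times F$, where $Y$ is a Hermitian symmetric
space of compact type and of positive dimension, and $F$ may be a point.

\begin{teo}\label{main}
  Let $X$ be a Fano manifold with a K\"ahler--Einstein form $\om_0$.
  Then $I(X)=2$ if and only if $X$ has a symmetric factor. If it has
  none, every $C^0$-neighbourhood of $\om_0$ contains a K\"ahler form
  $\om\in2\pi c_1(X)$ with $\la_1(\om)>2$.
\end{teo}

So among K\"ahler--Einstein Fano manifolds with $b_2=1$ the estimate of
\cite{BG1,BG2} characterises the symmetric spaces. The Einstein
hypothesis cannot be removed. The blow-up of $\PP^2$ at a point is not
a product, yet the bound of \cite[Thm.~1.1]{AGL}, applied to the line
bundle that defines its ruling, gives $I\le2$.

The main step is the homogeneous case, where the answer to the question
of Biliotti and Ghigi is negative for every irreducible space not
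covered by their theorem.

\begin{teo}\label{flag}
  Let $X=G/P$ be a rational homogeneous space with $G$ simple, and
  assume that $X$ is not biholomorphic to a Hermitian symmetric space.
  Then there are K\"ahler forms $\om\in2\pi c_1(X)$, arbitrarily
  $C^0$-close to the K\"ahler--Einstein form, with $\la_1(\om)>2$.
\end{teo}

These forms are obtained by adding to $\om_0$ the complex Hessian of a
rapidly oscillating function supported in finitely many small balls.
The directions of oscillation come from two root vectors that do not
commute. The resulting change in the eigenvalue has a quadratic and a
cubic part in the amplitude. The quadratic part is nonnegative, but it
may vanish, as it does for the variety of complete flags in $\C^3$. We
therefore superpose three resonant waves, which makes the total strictly
positive. The use of correctors for oscillating coefficients is
standard in homogenisation \cite{BLP}, and a cubic resonance of three
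waves is the mechanism of \v{S}ver\'ak's example in the calculus of
variations \cite{Sverak}.

To reduce Theorem \ref{main} to the homogeneous case we classify the
critical metrics. Following \cite{AJK}, a K\"ahler form is
\emph{$\la_1$-extremal} if, along every analytic deformation in its
class, the product of the left and right derivatives of $\la_1$ at that
form is nonpositive.

\begin{teo}\label{critical}
  Let $(X,\om_0)$ be a K\"ahler--Einstein Fano manifold such that
  $\dim\Aut(X)>0$. Then $\om_0$ is $\la_1$-extremal if and only if
  $(X,\om_0)$ is a K\"ahler product $Y\times F$, where $Y=G/P$ is a
  rational homogeneous space of positive dimension with $G$ simple.
\end{teo}

This follows by combining a criterion from \cite{AJK} with Kirwan's
convexity theorem and a splitting theorem of Gori and Podest\`a
\cite{GP}. Non-extremality was shown in \cite{AJK} for certain toric
manifolds and projective bundles. The remaining ingredient is the
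following.

\begin{teo}\label{product}
  Let $Y$ be an irreducible Hermitian symmetric space of compact type
  and $F$ a compact connected K\"ahler manifold. Let $\om$ be a
  K\"ahler form on $Y\times F$ whose restriction to a slice
  $Y\times\{x\}$ lies in $2\pi c_1(Y)$. Then $\la_1(\om)\le2$. Equality
  holds if and only if $\om$ is the product of a symmetric metric on
  $Y$ and, when $F$ is not a point, a K\"ahler metric on $F$ with
  $\la_1\ge2$.
\end{teo}

The inequality is essentially contained in \cite[\S4]{BG2}; what we add
is the case of equality. In particular, on a Hermitian symmetric space
of compact type the maximiser in $2\pi c_1$ is unique up to
automorphisms.

We do not compute $I(X)$ when it exceeds $2$. For the variety of
complete flags in $\C^3$, Theorem \ref{flag} and the bound of
\cite{AGL} for the pull-back of $\mathcal{O}_{\PP^2}(1)$ give
$2<I\le9/4$. Nor do we treat general K\"ahler classes on flag manifolds
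with $b_2\ge2$.

\section{Eigenfunctions of rational homogeneous spaces}
\label{sec-lie}

Throughout, $dd^c=i\partial\bar\partial$ and $\om^{[j]}=\om^j/j!$, with
$\om^{[j]}=0$ for $j<0$. If $\om=i\sum g_{j\bar k}dz_j\wedge d\bar z_k$,
the Laplacian is $\Delta_\om=2g^{j\bar k}\partial_j\partial_{\bar k}$,
and eigenvalues are those of $-\Delta_\om$. We recall the classical
theorem of Lichnerowicz and Matsushima.

\begin{teo}[{\cite[\S2.4]{Futaki}, \cite[\S3]{AJK}}]\label{LM}
  Let $(X,\om_0)$ be a K\"ahler--Einstein Fano manifold and set
  $E=\{f\in C^\infty(X,\R):\Delta_{\om_0}f=-2f\}$. Then
  $\la_1(\om_0)\ge2$, and $f\mapsto J\nabla f$ is an isomorphism of $E$
  onto the Lie algebra of Killing fields. The latter is a real form of
  the Lie algebra of holomorphic vector fields.
\end{teo}

In the rest of this section $X=G/P$ has dimension $n\geq 1$ and $G$ is
simple and simply connected. We fix a Cartan subalgebra
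$\lieh\subset\lieg$ with root system $\Phi$ and simple roots
$\alpha_1,\dots,\alpha_l$, numbered as in Bourbaki. The group $P$
contains the positive Borel subgroup and corresponds to a nonempty set
$\Sigma$ of simple roots. The \emph{level} of a root is the sum of its
coefficients along $\Sigma$. The roots of $P$ are those of nonnegative
level, and $R$ denotes the set of the $n$ roots of positive level.

By a theorem of Onishchik \cite[\S3.3]{Akhiezer}, $\lieg$ is the Lie
algebra of all holomorphic vector fields on $X$, except when
$(\lieg,\Sigma)$ is one of
\begin{equation}\label{exceptions}
  (B_l,\{\alpha_l\}),\qquad (C_l,\{\alpha_1\}),\qquad (G_2,\{\alpha_1\}).
\end{equation}
These are a spinor variety, a projective space and a quadric, and they
are homogeneous under a larger simple group. So we may and do exclude
\eqref{exceptions}. Then $X$ is Hermitian symmetric exactly when
$\Sigma$ has one element and all the roots in $R$ have level one.

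Let $(\,,)$ be the Killing form and let $h_\alpha\in\lieh$ be dual to
$\alpha$. Choose a Weyl basis \cite[Ch.~III, \S5]{Helgason}, so that
$[e_\alpha,e_{-\alpha}]=h_\alpha$ and
$[e_\alpha,e_\beta]=N_{\alpha,\beta}e_{\alpha+\beta}$, where the numbers
$N_{\alpha,\beta}=-N_{-\alpha,-\beta}$ are real and vanish if
$\alpha+\beta\notin\Phi$. They satisfy
\begin{equation}\label{N}
  \begin{gathered}
  N_{\alpha,\beta}=N_{\beta,\gamma}=N_{\gamma,\alpha}
  \quad\text{if }\alpha+\beta+\gamma=0,\\
  N_{\alpha,-\beta}^2-N_{\alpha,\beta}^2=(\alpha,\beta)
  \quad\text{if }\beta\ne\pm\alpha.
  \end{gathered}
\end{equation}
Let $K\subset G$ be the compact form for which $e_\alpha^*=e_{-\alpha}$,
and put
\[
  \kappa=\sum_{\alpha\in R}\alpha,\qquad x_\alpha=(\kappa,\alpha).
\]
Then $x_\alpha>0$ for $\alpha\in R$, and $x_\alpha=0$ for $\alpha$ of
level zero.

Let $V$ be the irreducible representation of highest weight $\kappa$,
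with a $K$-invariant Hermitian product and a unit highest weight vector
$v$. The anticanonical embedding identifies $X$ with the orbit of
$o=[v]$ in $\PP(V)$. The form $\om_0=dd^c\log|w|^2$ is $K$-invariant
and lies in $2\pi c_1(X)$, so it is K\"ahler--Einstein. By Theorem
\ref{LM} any other K\"ahler--Einstein form is invariant under a
conjugate of $K$, hence differs from $\om_0$ by an automorphism. By the
same theorem $E$ consists of the components of the moment map,
\[
  f_\xi([w])=\frac{\langle \xi w,w\rangle}{|w|^2},\qquad \xi\in i\liek .
\]
In particular $E$ is an irreducible $K$-module. We give it the norm
$|f_\xi|^2=(\xi,\xi)$ and fix an orthonormal basis $\{f_j\}$.

Near $o$ we use the holomorphic coordinates
\[
  (z_\alpha)_{\alpha\in R}\longmapsto
  \Bigl[\exp\Bigl(\sum_{\alpha\in R} x_\alpha^{-1/2}z_\alpha
  e_{-\alpha}\Bigr)v\Bigr],
\]
and we set $\vt_\alpha=i\,dz_\alpha\wedge d\bar z_\alpha$. The vectors
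$v_\alpha=x_\alpha^{-1/2}e_{-\alpha}v$ are orthonormal, so
$\om_0=\sum\vt_\alpha$ at $o$. We write $f_{\alpha\bar\beta}$ for the
value of $\partial^2f/\partial z_\alpha\partial\bar z_\beta$ at $o$.

\begin{lemma}\label{hessian}
  We have $\sum_jf_j^2=(\kappa,\kappa)$ on $X$, and
  $\sum_ji\partial f_j\wedge\bar\partial f_j=\sum_\alpha
  x_\alpha\vt_\alpha$ at $o$. Moreover, for distinct
  $\alpha,\beta\in R$,
  \begin{equation}\label{eq-hessian}
    (f_\xi)_{\alpha\bar\alpha}=-(h_\alpha,\xi),\qquad
    \sum_j|(f_j)_{\alpha\bar\beta}|^2=
    N_{\alpha,-\beta}^2\,
    \frac{\min(x_\alpha,x_\beta)}{\max(x_\alpha,x_\beta)} .
  \end{equation}
\end{lemma}
\pf The point with coordinates $z$ is $[v+w']$, where $w'\perp v$ is
holomorphic in $z$ and $w'=\sum z_\alpha v_\alpha+O(|z|^2)$. Hence
\[
  f_\xi(o)=\langle\xi v,v\rangle,\quad
  \frac{\partial f_\xi}{\partial z_\alpha}(o)=\langle\xi v_\alpha,v\rangle,
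  \quad
  (f_\xi)_{\alpha\bar\beta}=\langle\xi v_\alpha,v_\beta\rangle
  -\delta_{\alpha\beta}\langle\xi v,v\rangle .
\]
These are complex linear functionals of $\xi\in\lieg$. Sums of squared
moduli over the basis $\{f_j\}$ are their squared norms for the
Hermitian product $(\xi,\eta^*)$, for which the root vectors are
orthonormal and orthogonal to $\lieh$.

Comparing weights, the first functional is $\kappa$, and the second is
nonzero only on the root vector $e_\alpha$, where it equals
$x_\alpha^{1/2}$. Since $\sum f_j^2$ is $K$-invariant, the first two
claims follow. For $\alpha=\beta$ the third functional is $-\alpha$.
For $\alpha\ne\beta$ it vanishes on $\lieh$ and on every root vector
except $e_\gamma$ with $\gamma=\alpha-\beta$. Suppose that $\gamma$ is
a root. As the Hessian is Hermitian, we may assume
$x_\alpha\ge x_\beta$. Then $\gamma$ has nonnegative level, so
$e_\gamma v=0$ and
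$e_\gamma v_\alpha=N_{\gamma,-\alpha}(x_\beta/x_\alpha)^{1/2}v_\beta$.
Finally $N_{\gamma,-\alpha}^2=N_{\alpha,-\beta}^2$ by \eqref{N}. \fine

The next lemma is the only place where the lack of symmetry is used.

\begin{lemma}\label{pair}
  If $X$ is not Hermitian symmetric, there are roots $\alpha,\beta$ of
  level one with $\alpha+\beta\in\Phi$ and $\alpha-\beta\notin\Phi$.
\end{lemma}
\pf 1. Suppose that $\Sigma$ has at least two elements. Choose a path
in the Dynkin diagram that joins two nodes of $\Sigma$ and contains no
other node of $\Sigma$. Let $\beta$ be one endpoint and $\alpha$ the
sum of all the other nodes of the path. Then $\alpha$ and
$\alpha+\beta$ are roots, while $\alpha-\beta$ has coefficients of both
signs.

\noindent 2. Suppose that $\Sigma=\{\alpha_k\}$ with $\alpha_k$ long;
this includes the simply laced types. Among the roots of level at least
two choose $\gamma$ of least height. There is a simple root $\alpha$
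such that $\beta=\gamma-\alpha$ is a root. By minimality
$\alpha=\alpha_k$ and $\beta$ has level one. Since $\alpha$ is long,
the $\alpha$-string through $\beta$ has at most two elements, so
$\beta-\alpha\notin\Phi$.

\noindent 3. Suppose that $\Sigma=\{\alpha_k\}$ with $\alpha_k$ short.
As \eqref{exceptions} is excluded, the remaining cases are those of
Table \ref{tab}, which lists a suitable pair for each. \fine

\begin{table}[h]
  \centering
  \begin{tabular}{|l|c|c|c|}
    \hline
    & $\alpha$ & $\beta$ & $\alpha+\beta$\\
    \hline
    $C_l$, $2\le k\le l-1$ & $\epsilon_1-\epsilon_l$ &
    $\epsilon_2+\epsilon_l$ & $\epsilon_1+\epsilon_2$\\
    \hline
    $F_4$, $k=3$ & $0110$ & $0011$ & $0121$\\
    \hline
    $F_4$, $k=4$ & $0001$ & $1231$ & $1232$\\
    \hline
  \end{tabular}
  \caption{The cases with $\alpha_k$ short. Roots of $F_4$ are given by
    their coefficients along the simple roots.}
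  \label{tab}
\end{table}

\begin{prop}\label{algebra}
  Let $\alpha,\beta$ be as in Lemma \ref{pair}, and set
  \[
    c(f)=\tfrac12(f_{\alpha\bar\alpha}+f_{\beta\bar\beta}),\qquad
    \Theta=\sum_j dd^cf_j\wedge dd^cf_j .
  \]
  Then $f_{\alpha\bar\beta}=0$ for every $f\in E$. Moreover there are
  numbers $b\ge p\ge q>0$ such that $\sum_jc(f_j)^2=q/2$ and, at $o$,
  \begin{equation}\label{Theta}
    \begin{aligned}
    (\vt_\alpha+\vt_\beta)\wedge\Theta\wedge\om_0^{[n-3]}
      &=2b\,\om_0^{[n]},\\
    \vt_\alpha\wedge\vt_\beta\wedge\Theta\wedge\om_0^{[n-4]}
      &=2(b-p)\,\om_0^{[n]}.
    \end{aligned}
  \end{equation}
\end{prop}
\pf Put $p=-(\alpha,\beta)$ and $q=|\alpha+\beta|^2/2$. The claims on
$f_{\alpha\bar\beta}$ and $c$ follow from \eqref{eq-hessian}. By
\eqref{N}, $p=N_{\alpha,\beta}^2>0$. The Cartan integers
$2p/|\alpha|^2$ and $2p/|\beta|^2$ are therefore at least $1$, so
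$2q=|\alpha|^2+|\beta|^2-2p\le2p$.

For distinct $\gamma,\delta\in R$ let $2s_{\gamma\delta}$ be the
coefficient of $\vt_\gamma\wedge\vt_\delta$ in $\Theta$ at $o$. By
\eqref{eq-hessian} and \eqref{N},
\begin{equation}\label{s}
  \begin{aligned}
  s_{\gamma\delta}
  &=\sum_j\bigl((f_j)_{\gamma\bar\gamma}(f_j)_{\delta\bar\delta}
  -|(f_j)_{\gamma\bar\delta}|^2\bigr)\\
  &=-N_{\gamma,\delta}^2+N_{\gamma,-\delta}^2\,
  \frac{|x_\gamma-x_\delta|}{\max(x_\gamma,x_\delta)} .
  \end{aligned}
\end{equation}
The form $\Theta\wedge\om_0^{[n-2]}$ is invariant, exact and of top
degree, so it is zero. Thus the sum of $s_{\gamma\delta}$ over all
unordered pairs vanishes. Set
$D_\gamma=-\sum_{\delta\ne\gamma}s_{\gamma\delta}$. Then the sum over
the pairs that avoid $\alpha$ is $D_\alpha$, and the sum over those
that avoid both $\alpha$ and $\beta$ is
$D_\alpha+D_\beta+s_{\alpha\beta}$. Since $s_{\alpha\beta}=-p$, we get
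\eqref{Theta} with $b=D_\alpha+D_\beta$.

It remains to prove $b\ge p$. As $\alpha$ has level one, the last term
of \eqref{s} contributes to $s_{\alpha\delta}$ only if
$\delta=\alpha+\gamma$ with $\gamma\in R$. It then equals
$N_{\alpha,\gamma}^2x_\gamma/(x_\alpha+x_\gamma)$. Therefore
\[
  D_\alpha=\sum_{\gamma\in R}N_{\alpha,\gamma}^2\,
  \frac{x_\alpha}{x_\alpha+x_\gamma}
  \ge p\,\frac{x_\alpha}{x_\alpha+x_\beta}.
\]
Adding the corresponding inequality for $D_\beta$ gives $b\ge p$. \fine

\section{The first eigenvalue of non-symmetric spaces}

For a K\"ahler form $\om$ on a compact manifold of dimension $n$
consider the symmetric bilinear form on real functions
\begin{equation}\label{Q}
  \begin{aligned}
  Q_\om(f,u)&=\int\bigl(\tfrac12\langle df,du\rangle_\om-fu\bigr)\om^{[n]}\\
  &=-\int u\,\bigl(dd^cf\wedge\om^{[n-1]}+f\,\om^{[n]}\bigr).
  \end{aligned}
\end{equation}
If $\la_1(\om)\le2$, then $Q_\om$ is nonpositive on the plane spanned
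by $1$ and a first eigenfunction. So in order to prove
$\la_1(\om)>2$ it suffices to find a hyperplane of $C^\infty(X,\R)$ on
which $Q_\om$ is positive definite.

We keep the notation of \S\ref{sec-lie}, assume that $X$ is not
symmetric, and fix $\alpha,\beta$ as in Lemma \ref{pair}. If
$\om=\om_0+dd^c\psi$, then for $f\in E$ and $u$ smooth
\begin{multline}\label{expansion}
  Q_\om(f,u)=-\sum_{s\ge1}\frac1{s!}\int_X\psi\,(dd^c\psi)^{s-1}\wedge\\
  \Bigl(dd^cf\wedge dd^cu\wedge\om_0^{[n-1-s]}
  +dd^c(fu)\wedge\om_0^{[n-s]}\Bigr).
\end{multline}
Indeed $Q_\om(f,u)=\int\eta\wedge\om^{[n-1]}-\int fu\,\om^{[n]}$, where
$\eta=\frac i2(\partial f\wedge\bar\partial u+\partial
u\wedge\bar\partial f)$ satisfies $dd^c\eta=-dd^cf\wedge dd^cu$. Now
expand the powers of $\om$, use $Q_{\om_0}(f,u)=0$, and integrate by
parts.

Let $\nu_1,\nu_2,\nu_3$ be unit vectors in $\R^2$ with
$\nu_1+\nu_2+\nu_3=0$, and put
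\[
  \Psi(y)=\sum_{j=1}^3\cos(\nu_j\cdot y),\qquad y\in\R^2 .
\]
Denote by $\Psi''$ the Hessian matrix, and by $\av{\cdot}$ the mean
value in $y$ of a trigonometric polynomial. We have
\[
  \sum_j\nu_j\nu_j^T=\tfrac32\,\mathrm{Id},\qquad
  \det\Psi''=\tfrac34\sum_{j<k}\cos(\nu_j\cdot y)\cos(\nu_k\cdot y),
\]
and the product of the three cosines has mean $1/4$. Consequently
$\Psi''$ has operator norm at most $3/2$, and
\begin{equation}\label{means}
  \av\Psi=0,\qquad\av{\Psi\Psi''}=-\tfrac34\,\mathrm{Id},\qquad
  \av{\Psi\det\Psi''}=\tfrac9{16}.
\end{equation}
Make the unitary change of coordinates
\[
  \zeta_1=\frac{z_\alpha+z_\beta}{\sqrt2},\qquad
  \zeta_2=\frac{z_\alpha-z_\beta}{i\sqrt2},
\]
leaving the other $z_\gamma$ unchanged, and set
\[
  S=(\zeta_1+\bar\zeta_1,\ \zeta_2+\bar\zeta_2),\qquad
  M(y)=\sum_{j,k=1}^2\Psi''_{jk}(y)\,i\,d\zeta_j\wedge d\bar\zeta_k .
\]
By \eqref{means},
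\begin{equation}\label{M}
  \av{\Psi M}=-\tfrac34(\vt_\alpha+\vt_\beta),\qquad
  \av{\Psi M^2}=\tfrac98\,\vt_\alpha\wedge\vt_\beta,\qquad M^3=0 .
\end{equation}

Fix $0<t\le1/3$ and a smooth function $\rho\not\equiv0$ with compact
support in the unit ball of $\C^n$ and $0\le\rho\le1$. For small $r>0$
and $\eps>0$ define
\begin{gather*}
  a(z)=t\rho(z/r),\qquad \psi_\eps=\eps^2a\,\Psi(S/\eps),\qquad
  \om_\eps=\om_0+dd^c\psi_\eps,\\
  f^\eps=f+c(f)\psi_\eps\qquad(f\in E).
\end{gather*}
The function $\psi_\eps$ is supported in $B_r=\{|z|<r\}$. For fixed
$r$ we have $dd^c\psi_\eps=aM(S/\eps)+O(\eps)$. Hence, if $r$ is small
and $\eps$ is small depending on $r$,
\begin{equation}\label{close}
  (1-2t)\om_0\le\om_\eps\le(1+2t)\om_0 ,
\end{equation}
and $\om_\eps$ is K\"ahler. We write $Q_\eps=Q_{\om_\eps}$, and
$\|u\|$ for the Sobolev $H^1$-norm of $\om_0$. Below, $C$ denotes
positive constants that may depend on $t$ but not on $r$ or $\eps$,
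while $C_r$ may also depend on $r$. The first lemma says that $f^\eps$
is almost an eigenfunction of $\om_\eps$.

\begin{lemma}\label{residual}
  For all $f\in E$ and all smooth $u$,
  \[
    |Q_\eps(f^\eps,u)|\le(Cr^{n+1}\eps+C_r\eps^2)\,|f|\,\|u\| .
  \]
  Moreover $\eps^{-2}Q_\eps(f^\eps,\psi_\eps)$ has a limit as
  $\eps\to0$, of absolute value at most $Cr^{2n+1}|f|$.
\end{lemma}
\pf Since $dd^cf\wedge\om_0^{[n-1]}+f\om_0^{[n]}=0$, there is a finite
expansion
\[
  dd^cf^\eps\wedge\om_\eps^{[n-1]}+f^\eps\om_\eps^{[n]}
  =\sum_{s\ge0}\eps^sW_s(z,S/\eps)\,\om_0^{[n]} .
\]
Each $W_s(z,y)$ is a trigonometric polynomial in $y$, with frequencies
in a finite set independent of $r$. Its coefficients are smooth,
compactly supported in $B_r$ and linear in $f$. The leading term is
given by
\begin{equation}\label{W0}
  W_0\,\om_0^{[n]}=\bigl(dd^cf+c(f)aM\bigr)\wedge(\om_0+aM)^{[n-1]}
  +f\,(\om_0+aM)^{[n]} .
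\end{equation}

We first claim that
\begin{equation}\label{W0small}
  |W_0|\le Cr|f| .
\end{equation}
Regard $a\in[0,t]$ as an independent parameter in \eqref{W0}. It is
enough to show that the right hand side vanishes at $z=0$ for all $a$
and $y$. Since $f_{\alpha\bar\beta}=0$, the $(\zeta_1,\zeta_2)$-block
of the matrix of $dd^cf$ at $o$ is $c(f)\mathrm{Id}+iA$, with $A$ real
and skew. The matrix of $\om_0+aM$ at $o$ is block diagonal, with
blocks $T=\mathrm{Id}+a\Psi''$ and the identity. As $T$ is real and
symmetric, the trace of $dd^cf+c(f)aM$ with respect to $\om_0+aM$ is
\[
  \tr\bigl(T^{-1}(c(f)T+iA)\bigr)
  +\sum_{\gamma\ne\alpha,\beta}f_{\gamma\bar\gamma}
  =\sum_{\gamma\in R}f_{\gamma\bar\gamma}=-f(o).
\]
This proves \eqref{W0small}.

Next let $\nu\in\R^2\setminus\{0\}$ and $\varphi\in C_c^\infty(B_r,\C)$.
Choose a real vector field $Z$ with constant coefficients such that
$Z(\nu\cdot S)=1$. Integration by parts with respect to $\om_0^{[n]}$
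gives
\[
  \int u\varphi\,e^{i\nu\cdot S/\eps}
  =i\eps\int(Zu)\,\varphi\,e^{i\nu\cdot S/\eps}
  +i\eps\int u\,\operatorname{div}(\varphi Z)\,e^{i\nu\cdot S/\eps}.
\]
By iteration, the left hand side is $O(\eps^k)$ for every $k$ when $u$
is a fixed smooth function. Applying the formula just once more, to the
last integral, we also get
\begin{equation}\label{osc}
  \Bigl|\int u\varphi\,e^{i\nu\cdot S/\eps}\Bigr|
  \le\bigl(C_\nu\eps\|\varphi\|_{L^2}+C_{\nu,\varphi}\eps^2\bigr)\|u\| .
\end{equation}

We now show that $\av{W_0}=\av{W_1}=0$. For fixed smooth $u$, the
preceding remark and \eqref{Q} give
\[
  -Q_\eps(f^\eps,u)=\int u\av{W_0}+\eps\int u\av{W_1}+O(\eps^2).
\]
On the other hand $\psi_\eps=O(\eps^2)$ and $dd^c\psi_\eps=O(1)$. So
$Q_\eps(f,u)=O(\eps^2)$ by \eqref{expansion}, and
$Q_\eps(u,\psi_\eps)=O(\eps^2)$ by \eqref{Q}. Hence both integrals
vanish for every $u$, as required.

Thus \eqref{osc} applies to all the Fourier coefficients of $W_0$ and
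$W_1$. By \eqref{W0small} those of $W_0$ have $L^2$-norm at most
$Cr^{n+1}|f|$. The terms with $s\ge2$ are trivially bounded by
$C_r\eps^2|f|\,\|u\|$. This proves the first assertion. Finally
$\eps^{-2}Q_\eps(f^\eps,\psi_\eps)$ tends to
$-\int a\av{\Psi W_0}\,\om_0^{[n]}$, and the second assertion follows
from \eqref{W0small}. \fine

\begin{lemma}\label{gain}
  As $\eps\to0$, the quadratic form
  $f\mapsto\eps^{-2}Q_\eps(f^\eps,f^\eps)$ on $E$ converges to a form
  $\Gamma_r$. For small $r$ one has $\tr\Gamma_r\ge C^{-1}r^{2n}$.
\end{lemma}
\pf Write
\begin{equation}\label{three}
  Q_\eps(f^\eps,f^\eps)=Q_\eps(f,f)+2c(f)\,Q_\eps(f^\eps,\psi_\eps)
  -c(f)^2Q_\eps(\psi_\eps,\psi_\eps).
\end{equation}
We compute the first term by \eqref{expansion} and the last by
\eqref{Q}. After division by $\eps^2$ each integrand is, up to
$O(\eps)$, a trigonometric polynomial in $S/\eps$ with smooth
coefficients supported in $B_r$. So the limits exist and are found by
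averaging in $y$. By Lemma \ref{residual} the middle term contributes
$O(r^{2n+1})$ to $\tr\Gamma_r$.

Since $\sum f_j^2$ is constant, \eqref{expansion}, \eqref{means},
\eqref{M} and \eqref{Theta} yield
\begin{align*}
  \lim_{\eps\to0}\eps^{-2}\sum_jQ_\eps(f_j,f_j)
  &=-\int\Bigl(\frac{a^2}2\av{\Psi M}\wedge\om_0^{[n-3]}
  +\frac{a^3}6\av{\Psi M^2}\wedge\om_0^{[n-4]}\Bigr)\wedge\Theta\\
  &=\int\Bigl(\frac34\,b\,a^2-\frac38(b-p)a^3\Bigr)\om_0^{[n]}
  +O(r^{2n+1}).
\end{align*}
The error comes from replacing the coefficients of $\om_0$ and $\Theta$
on $B_r$ by their values at $o$. In the same way
\begin{align*}
  \lim_{\eps\to0}\eps^{-2}Q_\eps(\psi_\eps,\psi_\eps)
  &=-\int\Bigl(a^2\av{\Psi M}\wedge\om_0^{[n-1]}
  +a^3\av{\Psi M^2}\wedge\om_0^{[n-2]}\Bigr)\\
  &=\int\Bigl(\frac32a^2-\frac98a^3\Bigr)\om_0^{[n]}+O(r^{2n+1}).
\end{align*}
Recalling that $\sum c(f_j)^2=q/2$, we obtain from \eqref{three}
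\[
  \tr\Gamma_r=\int\Bigl(\frac34(b-q)a^2-\frac38(b-p)a^3
  +\frac9{16}\,q\,a^3\Bigr)\om_0^{[n]}+O(r^{2n+1}).
\]
Since $b-q\ge b-p\ge0$ and $0\le a\le1$, the integrand is at least
$9qa^3/16$. Its integral is therefore at least $C^{-1}r^{2n}$. \fine

Lemma \ref{gain} controls only the trace of $\Gamma_r$. To make the
gain positive on all of $E$ we spread copies of the perturbation over
$X$.

\begin{lemma}\label{cubature}
  There are $k_1,\dots,k_m\in K$ and $\tau_1,\dots,\tau_m>0$ such that
  the points $k_so$ are distinct and, for every quadratic form $\Gamma$
  on $E$,
  \[
    \sum_{s=1}^m\tau_s\,\Gamma(f\circ k_s)=\frac{\tr\Gamma}{\dim E}\,|f|^2 .
  \]
\end{lemma}
\pf Let $\sigma(k)$ be the operator on quadratic forms that sends
$\Gamma$ to $f\mapsto\Gamma(f\circ k)$, and let $\bar\sigma$ be its
average over $K$. Since $E$ is irreducible, $\bar\sigma\Gamma$ is the
right hand side above. Let $\mathcal A$ be the affine span of
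$\sigma(K)$. The point $\bar\sigma$ is interior, in $\mathcal A$, to
the convex hull of $\sigma(K)$. Otherwise some nonzero affine function
on $\mathcal A$ would be nonnegative on $\sigma(K)$ and have average
zero, which is impossible. It follows that $\bar\sigma$ is interior to
the convex hull of finitely many points $\sigma(k_s)$. This property
survives a small displacement of the $k_s$, so we can make the points
$k_so$ distinct. Now write $\bar\sigma$ as a convex combination of the
$\sigma(k_s)$ and discard the terms with zero weight. \fine

\pf[ of Theorem \ref{flag}]
Let $E^+$ be the space of smooth real functions that are
$L^2(\om_0)$-orthogonal to $\R\oplus E$. The eigenvalues of $\om_0$ on
$E^+$ are larger than $2$, so there is $\delta>0$ with
$Q_{\om_0}(u,u)\ge2\delta\|u\|^2$ on $E^+$. Fix $t$ so small that
\begin{equation}\label{coercive}
  Q_\om(u,u)\ge\delta\|u\|^2\qquad(u\in E^+)
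\end{equation}
whenever $(1-2t)\om_0\le\om\le(1+2t)\om_0$. We shall choose $r$ next,
and $\eps$ last.

Take $k_s,\tau_s$ from Lemma \ref{cubature}, and let $r$ be so small
that the sets $k_sB_r$ are disjoint. Put $\eps_s=\tau_s^{1/2}\eps$ and
\[
  \om=\om_0+dd^c\sum_s\psi_{\eps_s}\circ k_s^{-1},\qquad
  \tilde f=f+\sum_sc(f\circ k_s)\,\psi_{\eps_s}\circ k_s^{-1}
  \quad(f\in E).
\]
On $B_r$ we have $k_s^*\om=\om_{\eps_s}$ and
$\tilde f\circ k_s=(f\circ k_s)^{\eps_s}$. In particular, by
\eqref{close}, $\om$ is K\"ahler and satisfies \eqref{coercive} for
small $\eps$. Outside the sets $k_sB_r$ the form
$dd^c\tilde f\wedge\om^{[n-1]}+\tilde f\om^{[n]}$ vanishes. Hence by
\eqref{Q}
\begin{align*}
  Q_\om(\tilde f,u)&=\sum_sQ_{\eps_s}\bigl((f\circ k_s)^{\eps_s},
  u\circ k_s\bigr),\\
  Q_\om(\tilde f,\tilde f)&=\sum_sQ_{\eps_s}\bigl((f\circ k_s)^{\eps_s},
  (f\circ k_s)^{\eps_s}\bigr).
\end{align*}
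By Lemmas \ref{gain} and \ref{cubature},
$\eps^{-2}Q_\om(\tilde f,\tilde f)$ tends to
$(\tr\Gamma_r/\dim E)|f|^2$. Together with Lemma \ref{residual} and
\eqref{coercive}, this shows that for $\eps$ small depending on $r$
\[
  Q_\om(\tilde f+u,\tilde f+u)\ge
  C^{-1}r^{2n}\eps^2|f|^2-Cr^{n+1}\eps\,|f|\,\|u\|+\delta\|u\|^2
\]
for all $f\in E$ and $u\in E^+$, with $C$ independent of $r$ and
$\eps$.

Choose $r$ with $C^3r^2<4\delta$. Then the right hand side is positive
unless $f=u=0$. So the map $(f,u)\mapsto\tilde f+u$ is injective and
$Q_\om$ is positive definite on its image. Since $E^+$ has codimension
$\dim E+1$, this image is a hyperplane. Therefore $\la_1(\om)>2$. As
$t$ can be taken arbitrarily small, $\om$ is as close to $\om_0$ in
$C^0$ as we wish. \fine

\section{The first eigenvalue of K\"ahler--Einstein manifolds}

We now drop the homogeneity assumption. Two known results will be used.

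\begin{teo}[{\cite[\S3]{AJK}}]\label{ajk}
  Let $(X,\om_0)$ be a K\"ahler--Einstein Fano manifold with $E\ne0$.
  Then $\om_0$ is $\la_1$-extremal if and only if there are nonzero
  $u_1,\dots,u_k\in E$, $k\geq 1$, with $\sum u_j^2\in\R\oplus E$.
\end{teo}

\begin{teo}[{\cite[Thm.~1]{GP}}]\label{gp}
  Let a compact connected group $K$ act on a compact K\"ahler manifold
  by Hamiltonian isometries, with equivariant moment map $\mu$. If
  $|\mu|$ is constant, then the manifold is equivariantly biholomorphic
  and isometric to the product of a flag manifold of $K$ and a compact
  K\"ahler manifold on which $K$ acts trivially.
\end{teo}

\pf[ of Theorem \ref{critical}]
Suppose that $X=Y\times F$ is a K\"ahler product as in the statement.
Both factors are K\"ahler--Einstein. The functions $f_j$ on $Y$ pull
back to elements of $E$, and $\sum f_j^2$ is constant by Lemma
\ref{hessian}. So $\om_0$ is extremal by Theorem \ref{ajk}.

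Conversely let $\om_0$ be extremal, and let $K$ be the identity
component of its isometry group. By Theorem \ref{LM}, $E$ is the space
of components of the moment map $\mu:X\to\liek^*$ normalised to have
mean zero. This map is equivariant. Theorem \ref{ajk} provides a
positive semidefinite quadratic form $A\ne0$ and an affine function
$\ell$ on $\liek^*$ that agree on $\mu(X)$. After averaging over $K$ we
may assume that both are invariant.

By Kirwan's theorem \cite{Kirwan}, the intersection $\mathcal P$ of
$\mu(X)$ with a closed Weyl chamber is convex. As $A$ is affine on
$\mathcal P$, for $\xi,\xi'\in\mathcal P$ we get
\[
  A(\xi-\xi')=2A(\xi)+2A(\xi')-4A\bigl(\tfrac12(\xi+\xi')\bigr)=0 .
\]
The null space of $A$ is a proper invariant subspace of $\liek^*$, so
it annihilates some minimal nonzero ideal $\liek_1$ of $\liek$. Thus
all points of $\mathcal P$ have the same restriction to $\liek_1$.
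Since $\mu(X)=K\cdot\mathcal P$, the moment map $\mu_1$ of $\liek_1$
has constant norm. If $\liek_1$ were one-dimensional, $\mu_1$ would be
constant and $\liek_1$ would act trivially, which is not the case. So
$\liek_1$ is simple. Theorem \ref{gp}, applied to the corresponding
compact subgroup, gives the splitting. \fine

\pf[ of Theorem \ref{product}]
We apply the notation of \S\ref{sec-lie} to $Y$, except that
$m=\dim Y$ and $n=\dim(Y\times F)$. Functions and forms on $Y$ are
identified with their pull-backs to $Y\times F$.

We begin with the balancing argument of \cite{Hersch,BLY,BG2}. For
$g\in G$ set $u_g([w])=\log(|gw|^2/|w|^2)$. Since
$\om_0+dd^cu_g=g^*\om_0>0$ on $Y$, Green's formula bounds the
$L^1$-norm of $u_g-\max u_g$ independently of $g$. Since $Y$ spans
$\PP(V)$, we also have $\max u_g\ge\log\|g\|^2-C$. The image of $G$ is
closed in $\Sl(V)$, so $g\mapsto\int u_g\,\om^{[n]}$ attains a minimum
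at some $g$. Differentiating along $\exp(s\xi)g$ gives
$\int (f_\xi\circ g)\,\om^{[n]}=0$ for all $\xi\in i\liek$. After
moving $\om$ by an automorphism of $Y$, we may therefore assume that
every $f_j$ has mean zero with respect to $\om$.

As $Y$ is symmetric, the numbers $x_\alpha$, $\alpha\in R$, have a
common value $x$. Lemma \ref{hessian} and invariance give
\begin{equation}\label{sym}
  \sum_jf_j^2=mx,\qquad
  \sum_ji\partial f_j\wedge\bar\partial f_j=x\,\om_0 .
\end{equation}
Since $H^1(Y)=0$, the class $[\om]-[\om_0]$ is pulled back from $F$.
Hence
\begin{equation}\label{classes}
  \int\om_0\wedge\om^{[n-1]}=m\int\om^{[n]},\qquad
  \int\om_0^{[m]}\wedge\om^{[n-m]}=\int\om^{[n]} .
\end{equation}
By \eqref{sym} and the first of these identities,
$\sum_jQ_\om(f_j,f_j)=0$. Thus $\la_1(\om)\le2$.

If equality holds, then $\Delta_\om f_j=-2f_j$ for all $j$. Applying
$\Delta_\om$ to $\sum f_j^2$ and using \eqref{sym}, we find
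$\tr_\om\om_0=m$ everywhere. The form $\om_0$ has $m$ positive
eigenvalues with respect to $\om$, the others being zero. Their sum is
$m$, so their product is at most $1$. By the second identity in
\eqref{classes} the product has mean $1$. So all $m$ eigenvalues are
identically $1$, and the closed form $\om'=\om-\om_0$ is semipositive.

On each slice $Y\times\{\mathrm{pt}\}$ the form $\om'$ is exact and
semipositive, hence zero. By semipositivity $TY$ lies in the kernel of
$\om'$. Being closed, $\om'$ is then pulled back from $F$. So $\om$ is
a product with first factor $\om_0$. The first eigenvalue of a product
is the smaller of those of its factors. This gives the condition on
$F$, as well as the converse. \fine

\pf[ of Theorem \ref{main}]
If $X$ has a symmetric factor, it has an irreducible one. Then
$I(X)\le2$ by Theorem \ref{product}, while $I(X)\ge2$ by Theorem
\ref{LM}.

Assume that $X$ has no symmetric factor. We show by induction on
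$\dim X$ that there are forms in $2\pi c_1(X)$ with $\la_1>2$
arbitrarily $C^0$-close to $\om_0$. If $E=0$, the form $\om_0$ itself
will do. If $E\ne0$ and $\om_0$ is not $\la_1$-extremal, there is an
analytic deformation in the class along which the two one-sided
derivatives of $\la_1$ are nonzero and have the same sign. Then
$\la_1>2$ on one side of $\om_0$.

In the remaining case Theorem \ref{critical} gives a K\"ahler product
$X=Y\times F$, with $Y=G/P$ of positive dimension and $G$ simple. The
space $Y$ is not symmetric, so Theorem \ref{flag} applies to it. If $F$
is a point we are done. Otherwise $F$ is a K\"ahler--Einstein Fano
manifold with no symmetric factor, and the inductive hypothesis applies
to it. The product of the two metrics so obtained lies in
$2\pi c_1(X)$, is close to $\om_0$, and has $\la_1>2$. \fine

\end{document}
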